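\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sj}{\mathcal{S}_j}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[The critical order of FIOs]{The critical order of Fourier integral operators on classical function spaces}
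\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the boundedness, on Besov-Lipschitz, Triebel-Lizorkin and Lebesgue spaces, of all Fourier integral operators with a given non-degenerate phase of rank $\kappa\geq1$ and amplitudes in $S^m_{\rho,\delta}$. All types $\rho,\delta\in[0,1]$ are covered, and the endpoint is decided for all summability indices. For $\rho<1$ we also settle the weak type $(1,1)$ problem at the critical order: the inequality holds if and only if $\rho>0$ and $\delta\leq\max\{\rho,1-\rho\}$. The counterexamples are built from random point masses in a thin slab.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Fourier integral operator (FIO)
\[
T_a^\varphi f(x)=\frac1{(2\pi)^n}\int_{\Rn}e^{i\varphi(x,\xi)}\,a(x,\xi)\,\widehat f(\xi)\dd\xi,\qquad n\geq 2 .
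\]
The phase is homogeneous, strongly non-degenerate and of rank $\kappa\in\{1,\dots,n-1\}$ (Definition \ref{def:rank}), and the amplitude lies in a H\"ormander class $S^m_{\rho,\delta}$. We fix the phase and ask for which $(m,\rho,\delta)$ all these operators are bounded on a given classical function space.

H\"ormander \cite{Ho} developed the $L^2$ theory for $\delta=1-\rho<\frac12$. Seeger, Sogge and Stein \cite{SSS} proved $L^p$ and Hardy space estimates for $\delta=1-\rho\leq\frac12$, and Ruzhansky \cite{Ru} studied their sharpness for operators of any rank. Tao \cite{Tao} showed that local operators with amplitudes in $S^{-(n-1)/2}_{1,0}$ are of weak type $(1,1)$. In the Triebel-Lizorkin scale, Christ and Seeger \cite{CS} found that the summability indices must be restricted at the endpoint, and Pramanik, Rogers and Seeger \cite{PRS} proved positive endpoint results for $S^m_{1,0}$. Global estimates for that class are due to Israelsson, Rodr\'iguez-L\'opez and Staubach \cite{IRS}. For pseudodifferential operators, which have rank zero, see \cite{AH,Park}.

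General types $(\rho,\delta)$ were treated on $L^2$ by Dos Santos Ferreira and Staubach \cite{DS}, and on $L^p$ by Castro, Israelsson and Staubach \cite{CIS}. Israelsson, Mattsson and Staubach \cite{IMS} then sought results that are optimal at once in the function space, the type and the rank. Write $d=n-\kappa$ and $t_+=\max\{t,0\}$. For $\delta<1$ they obtained Besov-Lipschitz and Triebel-Lizorkin estimates at the order
\[
m_c(p)=-(n-\rho d)\Big|\frac1p-\frac12\Big|-\frac{n(\delta-\rho)_+}{2},
\]
which is described there as sharp. For $\kappa=n-1$, however, Li and Zhu \cite{LZ} proved $h^1\to L^1$ estimates at a larger order when $\delta>\max\{\rho,1-\rho\}$, and deduced $L^p$ estimates for $1<p<2$. Ye, Zhang and Zhu \cite{YZZ} proved $h^p\to L^p$ estimates for $\delta=1$ and $p\leq1$.

We show that for each phase of rank $\kappa$ the critical order is $-\mu(p)$, where
\begin{equation}\label{eq:mu}
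\mu(p)=(n-\rho d)\Big|\frac1p-\frac12\Big|+\frac{n(\delta-\rho)_+}{\max\{p,2\}}
-\kappa\gamma\Big(\frac1{\max\{p,1\}}-\frac12\Big)_+
\end{equation}
and $\gamma=(\delta-\max\{\rho,1-\rho\})_+$. Thus $m_c(p)$ is critical only if $\delta\le\rho$, or $p=2$, or $p<2$ and $\rho+\delta\le1$. The Hardy space orders of \cite{LZ,YZZ} are instances of \eqref{eq:mu}, and our examples show that they cannot be raised. For $p>2$, formula \eqref{eq:mu} is what interpolation between $L^2$ and $L^\infty$ suggests. At $m=-\mu(p)$ we obtain the following.

\begin{enumerate}
\item[$(a)$] All the operators map $F^s_{p,q}$ to $F^s_{p,r}$ if and only if $r\geq p$ (for $p<2$), $q\leq2\leq r$ (for $p=2$), or $q\leq p$ (for $p>2$). The only exception is $(\rho,\delta)=(0,1)$ with $p\geq2$, where the condition is $r\geq\max\{2,q\}$. They all map $B^s_{p,q}$ to $B^s_{p,r}$ if and only if $q\le r$. Here $s$ is arbitrary if $\delta<1$ and obeys the customary lower bound if $\delta=1$ (Theorems \ref{thm:TL} and \ref{thm:B}).
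\item[$(b)$] For the forbidden classes $\delta=1$ and $1<p<\infty$, they are all bounded on $L^p$ if and only if $p>2$ and $\rho>0$ (Theorem \ref{thm:Lp}).
\item[$(c)$] For $p=1$ and $\rho<1$, they are all of weak type $(1,1)$ if and only if $\rho>0$ and $\delta\leq\max\{\rho,1-\rho\}$ (Theorem \ref{thm:weak}).
\end{enumerate}

Statement $(c)$ gives the analogue of Tao's theorem for all the remaining classes of \cite{SSS}. It also shows that the analogue is false for $\max\{\rho,1-\rho\}<\delta<1$, although the operators are then bounded on $h^1$. For pseudodifferential operators of these types the weak type inequality does hold at the critical order \cite{AH}, so the failure is caused by the curvature of the phase.

The role of $\gamma$ can be explained as follows. At frequency $\lambda$, an amplitude of type $(\rho,\delta)$ acts independently on frequency cubes of side $\lambda^\rho$, and can bring into phase all the cubes within a ball of radius $\lambda^\delta$. If $\gamma>0$, the waves that one point source sends through these cubes arrive at different places, which lowers the $L^1$ norm. The same separation leaves room for many sources to be brought into phase together. A single set of sources can then be extremal at many frequencies, and this destroys the weak type inequality.

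Section \ref{sec:prelim} fixes the notation. Section \ref{sec:dyadic} contains the estimates for one dyadic piece, and Section \ref{sec:examples} the examples that saturate them. The main theorems are stated and proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the frequency and of the functions involved, and $A\sim B$ if $A\lesssim B\lesssim A$. The letter $M$ denotes an integer that may be taken as large as we please. Boundedness of an operator means the corresponding inequality for Schwartz functions.

\subsection{Function spaces}
Let $\psi_0\in C_c^\infty(B(0,2))$ be radial, with $0\le\psi_0\le1$ and $\psi_0=1$ on $B(0,1)$. Put $\psi_j(\xi)=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)$ for $j\ge1$, and $\Psi_j=\sum_{|i-j|\le1}\psi_i$. Then
\[
\|f\|_{F^s_{p,q}}=\|2^{js}\psi_j(D)f\|_{L^p(\ell^q)},\qquad
\|f\|_{B^s_{p,q}}=\|2^{js}\psi_j(D)f\|_{\ell^q(L^p)} .
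\]
Let $\DD_k$ be the set of dyadic cubes of side $2^{-k}$, and let $I_k(x)\in\DD_k$ be the one containing $x$. Set
\[
\A_kg(x)=\Big(2^{kn}\int_{I_k(x)}|g|^2\Big)^{1/2}.
\]
By Jensen's inequality, $\|\A_kg\|_p$ is non-increasing in $k$ if $p\le2$ and non-decreasing if $p\geq2$. We use the elementary embeddings, the lifting property and the following standard facts \cite{FJ,Tr1,Tr2}.

\begin{enumerate}
\item[(F1)] If $f_j=\Psi_j(D)f$, or $f_j=\Theta(2^{-j}D)f$ with $\Theta\in C_c^\infty(\Rn\setminus\{0\})$, then $\|2^{js}\sup_{I_j(\cdot)}|f_j|\|_{L^p(\ell^q)}\lesssim\|f\|_{F^s_{p,q}}$.
\item[(F2)] If $\widehat{g_j}$ is supported where $|\xi|\sim2^j$, then $\|\sum g_j\|_{F^s_{p,q}}\lesssim\|2^{js}g_j\|_{L^p(\ell^q)}$.
\item[(F3)] If $s>n(1/\min\{1,p,q\}-1)$, then for smooth functions $g_j$
\[
\Big\|\sum_{j\geq0} g_j\Big\|_{F^s_{p,q}}\lesssim\sum_{|\beta|\le M}\|2^{j(s-|\beta|)}\A_j\partial^\beta g_j\|_{L^p(\ell^q)} .
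\]
\end{enumerate}
The last one is the synthesis theorem for smooth atoms without moment conditions, combined with Sobolev's inequality on cubes of side $2^{-j}$. All three hold for $B^s_{p,q}$ with $\ell^q(L^p)$ in place of $L^p(\ell^q)$, and then $s>n(1/p-1)_+$ suffices in (F3).

To sum over the frequencies we use a stopping-time argument of the kind found in \cite{HNS}; compare also \cite{PRS}.

\begin{Lem}\label{lem:stop}
Let $0<t<\infty$, and let $k_j\geq0$ be integers which take each value a bounded number of times. Let $h_j\geq0$ be constant on the cubes of $\DD_{k_j}$. Then each $\{h_j>0\}$ can be partitioned into sets $E_{j,l}$, $0\le l\le k_j$, such that, uniformly in $l$,
\[
\sum_{j:\,k_j\ge l}\ \sum_{I\in\DD_{k_j-l}}|I|\,\sup_I\,(h_j1_{E_{j,l}})^t\lesssim\|\sup_jh_j\|_t^t .
\]
\end{Lem}

\begin{proof}
Put $h=\sup_jh_j$. Let $\mathcal W_i$ consist of the maximal dyadic cubes of side at most $1$ contained in $\{h>2^i\}$. A cube of $\DD_{k_j}$ on which $2^i<h_j\le2^{i+1}$ lies in a unique $I\in\mathcal W_i$. We assign it to $E_{j,l}$ if $I\in\DD_{k_j-l}$. For fixed $l$, a cube belongs to $\DD_{k_j-l}$ for boundedly many $j$. So the sum is at most $C\sum_i2^{it}\sum_{I\in\mathcal W_i}|I|\lesssim\|h\|_t^t$.
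\end{proof}

\subsection{Phases and amplitudes}
As in \cite{DS,IMS}, the phase $\varphi$ is real, smooth for $\xi\neq0$, positively homogeneous of degree one in $\xi$, and satisfies
\[
|\partial_\xi^\alpha\partial_x^\beta\varphi|\le C_{\alpha\beta}|\xi|^{1-|\alpha|}\quad(|\alpha|+|\beta|\ge2),\qquad
|\det\partial^2_{x\xi}\varphi|\gtrsim1 .
\]
By Hadamard's global inverse function theorem, $x\mapsto\nabla_\xi\varphi(x,\xi)$ is a bi-Lipschitz diffeomorphism of $\Rn$, uniformly in $\xi$. Also $|\nabla_x\varphi|\sim|\xi|$. We abbreviate $T_a^\varphi$ to $T_a$.

Let $\Gamma\subset\Rn\times(\Rn\setminus\{0\})$ be open and conic. For $c>0$ let $\Gamma_c$ be the set of $(x,\xi)$ such that $(x,\xi/|\xi|)$ has distance less than $c$ from $\Gamma\cap\{|\xi|=1\}$.

\begin{Def}\label{def:rank}
Let $1\le\kappa\le n-1$ and $d=n-\kappa$. The phase has \emph{rank $\kappa$ on $\Gamma$} if $\partial^2_{\xi\xi}\varphi$ has rank $\kappa$ at some point of $\Gamma$, and on some $\Gamma_c$ there is a field of $d$-dimensional subspaces $\Pi(x,\xi)$ such that
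\begin{enumerate}
\item[$(i)$] $\xi\in\Pi(x,\xi)\subset\ker\partial^2_{\xi\xi}\varphi(x,\xi)$;
\item[$(ii)$] $\Pi(x,\cdot)$ is constant on each segment through $\xi$ that lies in $\Pi(x,\xi)$ and in its domain;
\item[$(iii)$] the orthogonal projection $\pi(x,\xi)$ onto $\Pi(x,\xi)$ has bounded derivatives of all orders for $|\xi|=1$.
\end{enumerate}
\end{Def}

This is a uniform version of the factorization condition of \cite{SSS}. It holds with $\kappa=n-1$ and $\Pi=\Rl\xi$ whenever the Hessian has rank $n-1$ at one point of $\Gamma$, so arbitrary caustics are allowed. It holds with $\Pi=\ker\partial^2_{\xi\xi}\varphi$ in the constant rank setting of \cite{IMS}, provided that the non-zero eigenvalues stay away from zero on $\Gamma_c\cap\{|\xi|=1\}$.

From now on $\varphi$ has rank $\kappa$ on $\Gamma$, and $\rho,\delta\in[0,1]$. We write $S^m_{\rho,\delta}(\Gamma)$ for the set of smooth $a$ which vanish outside $\Gamma\cap\{|\xi|\geq1\}$ and satisfy
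\[
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}.
\]
Excluding small $\xi$ costs nothing when $p>\frac n{n+1}$, since the low-frequency part of an FIO is then bounded between any two of our spaces with exponent $p$; see \cite{IRS} and \cite[Subsection 2.5]{IMS}.

\medskip
\noindent\textbf{Notation.} For $j\geq0$ we put
\begin{gather*}
\lambda=2^j,\qquad R=\lambda^\rho,\qquad L=\lambda^{\max\{\rho,\delta\}},\\
\tau=\max\{1/R,\,R/\lambda\},\qquad\sigma=\max\{\tau,\,L/\lambda\},\qquad
\nn=(L/R)^n(\tau/\sigma)^\kappa .
\end{gather*}
Then $\sigma/\tau=\lambda^\gamma\le R$. The function $\mu$ is affine in $1/p$ for $1\le p\le2$ and for $2\le p\le\infty$, and
\begin{equation}\label{eq:vertices}
\begin{gathered}
\lambda^{\mu(p)}=(\lambda^nR^{-d})^{\frac1p-\frac12}\,\nn^{\frac12}\quad(p\le1),\\
\lambda^{\mu(2)}=(L/R)^{\frac n2},\qquad
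\lambda^{\mu(\infty)}=(\lambda^nR^{-d})^{\frac12}.
\end{gathered}
\end{equation}
We write $a\in\Sj$ if $a$ vanishes outside $\Gamma\cap\{|\xi|\sim\lambda\}$ and $|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha\beta}R^{-|\alpha|}L^{|\beta|}$, with constants independent of $j$. If $a\in\Sj$, then $\lambda^{-|\beta|}\partial^\beta T_a=T_b$ with $b\in\Sj$.

\section{Decomposition of FIOs and estimates for the dyadic pieces}\label{sec:dyadic}

Only properties $(i)$--$(iii)$ of Definition \ref{def:rank} are used in this section.

\subsection{\texorpdfstring{$L^2$}{L2} estimates}

\begin{Lem}\label{lem:L2}
Let $a\in\Sj$.
\begin{enumerate}
\item[$(i)$] If $a$ is supported in $\Rn\times\Omega$ and each ball of radius $1/R$ contains boundedly many of the points $x_i$, then $\sum_i|T_af(x_i)|^2\lesssim|\Omega|\,\|f\|_2^2$.
\item[$(ii)$] If $I$ is a cube of side at most $1/L$, then $\|T_af\|_{L^2(I)}\lesssim\|f\|_2$.
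\item[$(iii)$] If the part of $\supp\widehat f$ in any ball of radius $L$ can be covered by $\mathfrak m$ cubes of side $R$, then $\|T_af\|_2\lesssim\mathfrak m^{1/2}\|f\|_2$. In particular $\|T_a\|_{L^2\to L^2}\lesssim\lambda^{\mu(2)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $\varphi(x_i,\xi)-\varphi(x_k,\xi)$ has $\xi$-gradient of size $|x_i-x_k|$ and derivatives $O(|x_i-x_k|\lambda^{1-|\alpha|})$. By integration by parts, the Gram matrix of the functionals $f\mapsto T_af(x_i)$ has entries $O(|\Omega|(1+R|x_i-x_k|)^{-M})$. Schur's test gives $(i)$. The same argument with $R=\lambda$ shows that the FIO $S$ with amplitude $\Theta(\xi/\lambda)$, where $\Theta\in C_c^\infty(\Rn\setminus\{0\})$ equals one on a large annulus, has norm $O(1)$ on $L^2$.

For $(ii)$, expand $a$ on $I$ in a Fourier series $\sum_ke^{iLk\cdot x}a_k(\xi)$ with $\sum_k\|a_k\|_\infty\lesssim1$, and use the bound for $S$.

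For $(iii)$ we may assume that $a$ has compact support in $x$, and that $\widehat f$ is supported in a ball of radius $\eps\lambda$ near which $|\nabla_x\varphi(x,\xi)-\nabla_x\varphi(x,\eta)|\sim|\xi-\eta|$. Write $f=\sum f_Q$ with $\widehat{f_Q}=1_Q\widehat f$, where $Q$ runs over a grid of cubes of side $\eps R$. Let $\Delta$ be the distance between $Q$ and $Q'$. If $\Delta\geq L$, integrate by parts in $x$ in $\langle T_af_Q,T_af_{Q'}\rangle$, noting that all $x$-derivatives of $\varphi(x,\xi)-\varphi(x,\eta)$ are $O(|\xi-\eta|)$. In every case the inner product equals
\[
(1+\Delta/L)^{-M}\iiint e^{i\varphi(x,\xi)-i\varphi(x,\eta)}\,b(x,\xi,\eta)\,\widehat{f_Q}(\xi)\overline{\widehat{f_{Q'}}(\eta)}\dd\xi\dd\eta\dd x,
\]
where $|\partial^\alpha_{\xi,\eta}b|\lesssim R^{-|\alpha|}$ on $2Q\times2Q'$. Expanding $b$ in a Fourier series in $(\xi,\eta)$ and using the bound for $S$, we get
\[
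|\langle T_af_Q,T_af_{Q'}\rangle|\lesssim(1+\Delta/L)^{-M}\|f_Q\|_2\|f_{Q'}\|_2 .
\]
Schur's test finishes the proof.
\end{proof}

\subsection{Localized data}
The proof of the next result uses the second dyadic decomposition of \cite{F73,SSS}, with an aperture adapted to the data.

\begin{Prop}\label{prop:key}
Let $a\in\Sj$, $0<p\le1$ and $1/R\le\ell\le1$. Suppose that $\|\partial^\alpha(e^{iy_0\cdot\xi}\widehat f\,)\|_2\le C_\alpha\ell^{|\alpha|}$ for some $y_0$ and all $\alpha$. Then
\[
\|\A_jT_af\|_p\lesssim\ell^{\,d(\frac1p-\frac12)}\,\mathfrak m^{\frac12},
\]
where $\mathfrak m=\nn$ if $\ell=1/R$, and $\mathfrak m=(L/R)^n$ otherwise.
\end{Prop}

\begin{proof}
Replacing $\varphi$ by $\varphi-y_0\cdot\xi$, we assume $y_0=0$. Define $X(\xi)$ by $\nabla_\xi\varphi(X(\xi),\xi)=0$. By a partition of unity we may assume that $\widehat f$ is supported in $\lambda B(\xi_0,\eps)$, where $|\xi_0|\sim1$ and $\eps$ is a small constant.

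\step{Step 1 -- The non-stationary case}
Suppose $(X(\xi_0),\xi_0)\notin\Gamma_{c/2}$. Then $|\nabla_\xi\varphi|\sim\langle x-X(\xi_0)\rangle$ on the support of $a\widehat f$. Integration by parts in $\xi$ and Lemma \ref{lem:L2} give
\begin{equation}\label{eq:nonstat}
\|\langle x-X(\xi_0)\rangle^MT_af\|_2\lesssim\ell^M(L/R)^{n/2}.
\end{equation}
As $(L/R)^n\le R^\kappa\nn$, H\"older's inequality gives the result.

\step{Step 2 -- Decomposition into slabs}
Now let $(X(\xi_0),\xi_0)\in\Gamma_{c/2}$. The gradient $\nabla_\xi\varphi(x,\cdot)$ is constant along $\Pi(x,\cdot)$. Hence the planes $\Pi(X(\xi),\xi)$ foliate a neighbourhood of $\xi_0$, and $X$ is constant on each leaf. Label the leaf through $\xi$ by the point $u(\xi)\in\Rl^\kappa$ at which it meets a fixed transversal through $\xi_0$. Put
\[
\vartheta=\max\{\ell,\lambda^{-1/2}\},\qquad
\widehat{f_\nu}(\xi)=\chi\big(\vartheta^{-1}u(\xi/\lambda)-\eps\nu\big)\widehat f(\xi),\quad\nu\in\mathbb Z^\kappa,
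\]
where $\chi$ is supported in a ball of radius $O(\eps)$ and $\sum_\nu\chi(\cdot-\eps\nu)=1$. There are $O(\vartheta^{-\kappa})$ non-zero terms, and $\vartheta^2\le\ell\le\vartheta$.

Fix $\nu$. Let $\Pi_\nu$ be the leaf $u=\vartheta\eps\nu$, choose $\xi_\nu\in\Pi_\nu$ within $O(\eps)$ of $\xi_0$, and put $x_\nu=X(\xi_\nu)$. Split vectors as $\xi=(\xi',\xi'')\in\Pi_\nu^\perp\times\Pi_\nu$. On $\supp\widehat{f_\nu}$ we have $|\xi'|\lesssim\lambda\vartheta$, so the $\xi''$-derivatives of $u$ are $O(\vartheta)$ at $\xi/\lambda$. Therefore, up to any fixed order,
\begin{equation}\label{eq:fnu}
\|\partial_{\xi'}^\alpha\partial_{\xi''}^\beta\widehat{f_\nu}\|_2\lesssim c_\nu\,\vartheta^{|\alpha|}\ell^{|\beta|},
\qquad\text{where }\sum_\nu c_\nu^2\lesssim1 .
\end{equation}

\step{Step 3 -- Two identities}
Use $z=\nabla_\xi\varphi(x,\xi_\nu)$ as a global coordinate in place of $x$; it vanishes at $x_\nu$. We claim that near $\Rn\times\supp\widehat{f_\nu}$
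\begin{equation}\label{eq:ident}
z=M_1\nabla_\xi\varphi+M_2\,\xi'/\lambda,\qquad
z''=\nabla_{\xi''}\varphi+\mathfrak q(z,\xi'/\lambda).
\end{equation}
Here $M_1,M_2$ are matrices, $\mathfrak q$ is a vector of quadratic forms, and all their coefficients are bounded functions of $(x,\xi/\lambda)$ with bounded derivatives.

By homogeneity take $\lambda=1$. We have $\nabla_\xi\varphi(x,\xi)-\nabla_\xi\varphi(x_\nu,\xi)=(\mathrm{Id}+O(\eps))z$, and $\nabla_\xi\varphi(x_\nu,\xi)$ vanishes for $\xi'=0$. This gives the first identity. For the second, let $e\in\Pi_\nu$ and $F=e\cdot(\nabla_\xi\varphi(x,\xi)-z)$. By Taylor's formula it suffices to show that $F$ and $\mathrm dF$ vanish for $x=x_\nu$, $\xi\in\Pi_\nu$. For $F$ and $\nabla_\xi F=(\partial^2_{\xi\xi}\varphi)e$ this is clear. Differentiating $(\partial^2_{\xi\xi}\varphi)\pi=0$ in $x$ gives $\pi(\partial_x\partial^2_{\xi\xi}\varphi)\pi=0$. Hence $\nabla_xF(x_\nu,\cdot)$ is constant on the leaf, and it vanishes at $\xi_\nu$.

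\step{Step 4 -- A weighted estimate}
Consider finite sums of functions $T_bh$, where $b\in\Sj$ and $\widehat h$ is supported in $\supp\widehat{f_\nu}$ and obeys \eqref{eq:fnu}. In the integral defining $T_bh$, a factor $\vartheta^{-1}\nabla_\xi\varphi$ or $\ell^{-1}\nabla_{\xi''}\varphi$ can be removed by an integration by parts, because $1/R\le\ell\le\vartheta$. A factor $\xi'/(\lambda\vartheta)$ can be absorbed into $\widehat h$. By the first identity in \eqref{eq:ident}, these sums are therefore preserved by multiplication by $z/\vartheta$. By the second identity and $\vartheta^2\le\ell$, they are also preserved by multiplication by $z''/\ell$.

Within a ball of radius $L$, the set $\{|\xi'|\lesssim\lambda\vartheta\}$ is covered by $O(\mathfrak m)$ cubes of side $R$. Indeed, if $\ell=1/R$ then $\max\{R,\lambda\vartheta\}=\lambda\tau$, and $(L/R)^d(\min\{L,\lambda\tau\}/R)^\kappa=\nn$. Lemma \ref{lem:L2} $(iii)$ now yields
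\begin{equation}\label{eq:weighted}
\|W_\nu^M\,T_af_\nu\|_2\lesssim c_\nu\,\mathfrak m^{1/2},\qquad W_\nu=1+|z|/\vartheta+|z''|/\ell .
\end{equation}
The weight is comparable to a constant on each cube of $\DD_j$, and $\int W_\nu^{-M}\dd x\lesssim\vartheta^\kappa\ell^d$. Two applications of H\"older's inequality give
\[
\|\A_jT_af\|_p^p\le\sum_\nu\|\A_jT_af_\nu\|_p^p\lesssim\mathfrak m^{\frac p2}(\vartheta^\kappa\ell^d)^{1-\frac p2}\sum_\nu c_\nu^p
\lesssim\mathfrak m^{\frac p2}\ell^{\,d(1-\frac p2)}.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:exc}
There is $\ell_0>0$ such that to each cube $I$ of side $t\le\ell_0$ one can associate a set $I^*$, with $|I^*|\lesssim t^d$, for which
\[
\|T_af\|_{L^1(\Rn\setminus I^*)}\lesssim\lambda^{\mu(1)}(Rt)^{-1/2}\|f\|_1
\]
whenever $\supp f\subset I$, $a\in\Sj$ and $Rt\geq1$.
\end{Lem}

\begin{proof}
Let $\mathcal E(y,t)$ be the set of $x$ such that, for some $\xi$ with $(x,\xi)\in\Gamma_{3c/4}$, the vector $v=\nabla_\xi\varphi(x,\xi)-y$ satisfies $|v|^2+|\pi(x,\xi)v|\le t$. We take $I^*=\mathcal E(y_I,Ct)$, where $y_I$ is the centre of $I$. For large $C$ it contains $\mathcal E(y,t)$ for all $y\in I$. It suffices to estimate $|\mathcal E(y,t)|$ and the norm of $T_a\delta_y$ in $L^1(\Rn\setminus\mathcal E(y,t))$, and we may take $y=0$.

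Let $x\in\mathcal E(0,t)$, with a corresponding unit vector $\xi$. Then $|x-X(\xi)|\lesssim\sqrt t$, so for small $t$ the construction of Steps 2 and 3 above applies near $\xi$. All such $\xi$ are thus covered by $O(t^{-\kappa/2})$ slabs $|\xi'|\lesssim\sqrt t$. The first identity in \eqref{eq:ident} gives $|z|\lesssim\sqrt t$. The angle between $\Pi(x,\xi)$ and $\Pi_\nu$ is then $O(\sqrt t)$, so $|v''|\lesssim t$, and the second identity gives $|z''|\lesssim t$. Each slab accounts for a set of measure $O(t^{\kappa/2+d})$, and $|\mathcal E(0,t)|\lesssim t^d$.

Next, apply the preceding proof with $\ell=1/R$ to a frequency localization of $\lambda^{-n/2}\delta_0$. The terms in \eqref{eq:nonstat} gain any power of $R$. For the others, let $x\notin\mathcal E(0,t)$. Either $(x,\xi_\nu)\notin\Gamma_{3c/4}$, in which case $|z|\gtrsim1$, or $t<|z|^2+|\pi(x,\xi_\nu)z|$. In both cases $t\lesssim|z|^2+|z''|\lesssim W_\nu^2/R$. One extra power of $W_\nu$ in \eqref{eq:weighted} supplies the factor $(Rt)^{-1/2}$.
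\end{proof}

\begin{Lem}\label{lem:adj}
Let $1/R\le\ell\le1$, and let $g$ be a finite measure supported in a set of diameter at most $c\ell/4$. If $\|T_b^*g\|_2\lesssim1$ for all $b\in\Sj$, then $\|T_a^*g\|_1\lesssim\ell^{d/2}$ for all $a\in\Sj$.
\end{Lem}

\begin{proof}
Take $x_0\in\supp g$. Then $T_a^*g=e^{-i\varphi(x_0,D)}h$, where
\[
\widehat h(\xi)=\int e^{i\varphi(x_0,\xi)-i\varphi(x,\xi)}\,\overline{a(x,\xi)}\dd g(x).
\]
The function $\ell^{-|\alpha|}\partial^\alpha\widehat h$ has the same form, with an amplitude that lies in $\Sj$ once it is cut off to $|x-x_0|\lesssim\ell$. So $\|\partial^\alpha\widehat h\|_2\lesssim\ell^{|\alpha|}$. On $\supp\widehat h$ we have $(x_0,\xi)\in\Gamma_{c/3}$. Apply Proposition \ref{prop:key} with $p=1$ to the phase $y\cdot\xi-\varphi(x_0,\xi)$, the planes $\Pi(x_0,\xi)$, and a cut-off of type $(1,0)$ as amplitude. For that type $\mathfrak m=1$.
\end{proof}

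Taking $g=\lambda^{-n/2}\delta_x$ and $\ell=1/R$, we find in particular
\begin{equation}\label{eq:sup}
\|T_af\|_\infty\lesssim\lambda^{\mu(\infty)}\|f\|_\infty .
\end{equation}

\subsection{Estimates with a gain}
We associate to $a\in\Sj$ an integer $k_j$ and a function $G_af\geq\A_jT_af$ which is constant on the cubes of $\DD_{k_j}$:
\[
\begin{array}{lll}
k_j=j,&G_af=\A_jT_af&\text{if }\max\{\rho,\delta\}<1,\\[2pt]
k_j=\lfloor\rho j\rfloor,\quad&G_af(x)=\sup_{I_{k_j}(x)}|T_af|\quad&\text{if }\max\{\rho,\delta\}=1 .
\end{array}
\]

\begin{Prop}\label{prop:gain}
There is $\eta=\eta(p)\geq0$, positive for $p\neq2$, such that for $a\in\Sj$
\begin{align}
\|\A_jT_af\|_p&\lesssim2^{j\mu(p)-\eta(j-k)}\|\A_kf\|_p,&&0<p\le2,\quad0\le k\le j,\label{eq:gain1}\\
\|\A_kG_af\|_p&\lesssim2^{j\mu(p)-\eta(k_j-k)}\|f\|_p,&&2\le p\le\infty,\quad0\le k\le k_j.\label{eq:gain2}
\end{align}
\end{Prop}

\begin{proof}
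For $p=2$ both estimates follow from Lemma \ref{lem:L2}. By interpolation of mixed norms, after linearizing the supremum in $G_a$, it remains to treat $p\le1$ and $p=\infty$.

Let $p\le1$ and $\beta=\frac1p-\frac12$. By the $p$-triangle inequality we may assume that $f$ is supported in one cube of $\DD_k$, so that $\|\A_kf\|_p=2^{-kn\beta}\|f\|_2$. If $k\geq\rho j$, Proposition \ref{prop:key} with $\ell=1/R$ gives \eqref{eq:gain1} with $\eta=n\beta$. If $k<\rho j$ and $\rho<1$, we use the case $k=\lceil\rho j\rceil$ and the monotonicity of $\|\A_kf\|_p$, and obtain $\eta=(1-\rho)n\beta$. If $\rho=1$, Proposition \ref{prop:key} with $\ell=2^{-k}$ gives $\eta=\kappa\beta$.

Let $p=\infty$ and $I\in\DD_k$. When applying Lemma \ref{lem:adj} we split $I$ into boundedly many pieces. Suppose first that $\max\{\rho,\delta\}<1$. If $2^k\geq L$, Lemma \ref{lem:L2} $(ii)$ and Lemma \ref{lem:adj} give $\|T_af\|_{L^2(I)}\lesssim R^{-d/2}\|f\|_\infty$ by duality. This is \eqref{eq:gain2} with $\eta=n/2$, and smaller $k$ are handled by monotonicity as before. Suppose now that $\max\{\rho,\delta\}=1$, and put $\ell=2^{-k}$. Choose a point $x_i$ in each of the $\sim(R\ell)^n$ cubes of $\DD_{k_j}$ in $I$. By Lemma \ref{lem:L2} $(i)$, Lemma \ref{lem:adj} applies to $g=\lambda^{-n/2}\sum c_i\delta_{x_i}$ if $\sum|c_i|^2\le1$. Hence
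\[
(R\ell)^{-n}\sum_i|T_af(x_i)|^2\lesssim(R\ell)^{-n}\lambda^n\ell^d\|f\|_\infty^2=\lambda^{2\mu(\infty)}(R\ell)^{-\kappa}\|f\|_\infty^2,
\]
which is \eqref{eq:gain2} with $\eta=\kappa/2$.
\end{proof}

\section{Extremal amplitudes}\label{sec:examples}

Random test functions were used by Christ and Seeger \cite{CS} to restrict the summability indices. Here the amplitude is random too, and for $\delta>\rho$ it is chosen after the test function.

\subsection{Wave packets}
Choose $(x_0,\xi_0)\in\Gamma$, $|\xi_0|=1$, at which the Hessian has rank $\kappa$. After a translation and a rotation of the variable of $f$, we have $\nabla_\xi\varphi(x_0,\xi_0)=0$ and $\det\partial^2_{\xi'\xi'}\varphi(x_0,\xi_0)\neq0$, where now $\xi=(\xi',\xi'')\in\Rl^\kappa\times\Rl^d$. Fix a small $\eps$, on which constants may depend, and put $U=B(x_0,\eps^2)$, $V=B(\xi_0,\eps)$. Let $\chi_U\in C_c^\infty(2U)$ and $\chi_V\in C_c^\infty(2V)$ equal one on $U$ and on $V$.

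Let $Q$ run over those cubes of a grid of side $\eps^2R$ that lie in $\lambda V$. Let $\xi_Q$ be the centre of $Q$, and let $\chi_Q\in C_c^\infty(Q)$ be obtained from a fixed non-zero bump by translation and dilation. Set
\begin{gather*}
K_Q(x,y)=\frac1{(2\pi)^n}\int e^{i\varphi(x,\xi)-iy\cdot\xi}\chi_Q(\xi)\dd\xi,\qquad z_Q(x)=\nabla_\xi\varphi(x,\xi_Q),\\
W_Q=1+|y-z_Q(x)|/\tau,\qquad A=R^d\min\{R,\sqrt\lambda\}^\kappa=(R^{n+d}\tau^{-\kappa})^{1/2}.
\end{gather*}

\begin{Lem}\label{lem:packet}
For $x\in U$ we have
\[
\int|K_Q|^2\dd y\sim R^n,\qquad W_Q^M|K_Q|\lesssim A,\qquad\int W_Q^M|K_Q|\dd y\lesssim R^n/A .
\]
The upper bounds remain true if $\chi_Q$ is replaced by any function supported in $Q$ with derivatives $O(R^{-|\alpha|})$.
\end{Lem}

\begin{proof}
The first claim is Plancherel's theorem. On $Q$ we have $|\nabla_\xi\varphi-z_Q|\lesssim R/\lambda\le\tau$, and also $1/R\le\tau$. So after an integration by parts, multiplication by $(y-z_Q)/\tau$ only changes the bump, and we may take $M=0$.

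If $R\le\sqrt\lambda$, the factor $e^{i\varphi-iz_Q\cdot\xi}$ can be absorbed into the bump, and both bounds follow. Let $R>\sqrt\lambda$. Stationary phase in $\xi'$ gives $|K_Q|\lesssim R^d\lambda^{\kappa/2}$. For the $L^1$ bound, split $Q$ into $O((R/\sqrt\lambda)^\kappa)$ slabs of width $\sqrt\lambda$ around leaves of $\Pi(x,\cdot)$, as in Step 2 of Proposition \ref{prop:key}. On each slab, $\varphi(x,\cdot)$ differs from a linear function by one that vanishes to second order on the leaf. The exponential of this difference can be absorbed into a bump adapted to a box with $\kappa$ sides $\sqrt\lambda$ and $d$ sides $R$. So each slab contributes $O(1)$.
\end{proof}

In particular $\int W_Q^2|K_Q|^2\dd y\lesssim R^n$. Thus half of the $L^2$ mass of $K_Q(x,\cdot)$ lies within distance $O(\tau)$ of $z_Q(x)$.

Sort the cubes $Q$ into \emph{groups} $P$, according to the cube of a grid of side $L$ in which $\xi_Q$ lies. Let $\xi_P$ be the centre of one member of $P$. The map $\xi\mapsto(\nabla_{\xi'}\varphi(x,\xi),\xi'')$ is bi-Lipschitz on $V$. Hence, for $t\geq\tau$ and $v\in\Rl^\kappa$,
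\begin{equation}\label{eq:count}
\begin{aligned}
\#\{Q:|z_Q'(x)-v|\le t\}&\lesssim(\lambda/R)^nt^\kappa,\\
\#\{Q\in P:|z_Q'(x)-v|\le t\}&\lesssim(L/R)^n(t/\sigma)^\kappa .
\end{aligned}
\end{equation}
(If $\sigma=\tau$, the second bound is trivial.) With Lemma \ref{lem:packet} this gives
\begin{equation}\label{eq:sums}
\sum_Q|K_Q(x,y)|^2\lesssim\lambda^nR^d,\qquad\sum_{Q\in P}|K_Q(x,y)|\lesssim\nn A .
\end{equation}

Finally, let $\mathcal B$ be a family of $\sim R^n$ disjoint balls $B\subset U$ of radius $\eps_1/R$, where $\eps_1$ is a small constant. For any ball $B$ we write $x_B$ for its centre and $\chi_B$ for a standard bump supported in $B$ and equal to one on $\frac12B$. Below, $\epsilon_i,\epsilon_Q,\epsilon_P,\epsilon_B$ are independent random signs.

\subsection{Point masses in a slab}
Let $w>0$, let $N$ be a positive integer and let $C_0$ be a large constant. Let $y_1,\dots,y_N$ be independent and uniformly distributed in $\Sigma=\{|y'|\le C_0w,\ |y''|\le C_0\}$, and put
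\[
\omega=\frac1N\sum_{i=1}^N\epsilon_i\,\delta_{y_i}.
\]
This measure does not depend on $j$.

\begin{Prop}\label{prop:slab}
Suppose that
\begin{equation}\label{eq:range}
\tau\le w\le\sigma,\qquad R^d\le N\le2R^d(w/\tau)^\kappa .
\end{equation}
Then there is a random amplitude $a$, supported in $2U\times\lambda V$ and lying in a fixed bounded subset of $S^0_{\rho,\delta}(\Gamma)$, such that $g=\lambda^{-\mu(1)}T_a\omega$ satisfies
\[
\E\|g\|_1\gtrsim1,\qquad\E\big(\|g\|_2^2+\lambda^{-2}\|\nabla g\|_2^2\big)\lesssim1 .
\]
\end{Prop}

\begin{proof}
For $x\in U$ let $\mathcal I(x)=\{Q:|z_Q'(x)|\le w\}$. By the implicit function theorem, the zero set of $\nabla_{\xi'}\varphi(x,\cdot)$ is a graph over $\xi''$ which passes within $O(\eps^2)$ of $\xi_0$. Hence $\#\mathcal I(x)\sim(\lambda/R)^nw^\kappa$, and $\mathcal I(x)$ meets $O((\lambda/L)^n\sigma^\kappa)$ groups.

\step{Step 1 -- One packet}
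Put
\[
Z_Q(x)=e^{-i\varphi(x,\xi_Q)}\int K_Q(x,y)\dd\omega(y),\qquad b=\frac{R^n}{Aw^\kappa}.
\]
The upper bound for $N$ says that $Nb\le2A$. If $Q\in\mathcal I(x)$, half of the $L^2$ mass of $K_Q(x,\cdot)$ lies in $\Sigma$. Thus
\[
\E|Z_Q(x)|^2\sim\frac{Ab}N,\qquad
\E|Z_Q(x)|^4\lesssim\frac{A^3b}{N^3}+\Big(\frac{Ab}N\Big)^2\lesssim\frac{A^3b}{N^3},
\]
and H\"older's inequality gives
\begin{equation}\label{eq:Z}
\E|Z_Q(x)|\geq(\E|Z_Q(x)|^2)^{3/2}(\E|Z_Q(x)|^4)^{-1/2}\gtrsim b .
\end{equation}
The function $R^{-1}\nabla Z_Q$ has the same form as $Z_Q$, with another bump. The $L^1$ bound of Lemma \ref{lem:packet} therefore gives $\E|\nabla Z_Q|\lesssim Rb$ throughout $U$.

\step{Step 2 -- The case $\delta\le\rho$}
Here $w=\tau$ and $\lambda^{2\mu(1)}=\lambda^nR^{-d}$. Take $a=\chi_U(x)\sum_Q\epsilon_Q\chi_Q(\xi)$. For $x\in U$, the inequalities of Khintchine and Minkowski and \eqref{eq:Z} give
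\[
\E|T_a\omega(x)|\gtrsim b\,(\#\mathcal I(x))^{1/2}\sim\lambda^{\mu(1)}.
\]
The upper bound follows from Lemma \ref{lem:L2} $(iii)$, because $\E\|\chi_V(D/\lambda)\omega\|_2^2\lesssim\lambda^n/N$.

\step{Step 3 -- The case $\delta>\rho$}
Choose $\zeta_{B,Q}$ of modulus one with $\zeta_{B,Q}Z_Q(x_B)\geq0$. If $\eps_1$ is small, Step 1 shows that $\E\operatorname{Re}(\zeta_{B,Q}Z_Q(x))\gtrsim b$ for $x\in B$ and $Q\in\mathcal I(x_B)$. Define
\[
a(x,\xi)=\sum_{B\in\mathcal B}\chi_B(x)\sum_P\epsilon_P\sum_{Q\in P\cap\mathcal I(x_B)}\zeta_{B,Q}\,e^{i\varphi(x,\xi_P)-i\varphi(x,\xi_Q)}\chi_Q(\xi).
\]
The terms have disjoint supports and $|\xi_P-\xi_Q|\lesssim L=\lambda^\delta$, so $a$ is bounded in $S^0_{\rho,\delta}$. For $x\in B$,
\[
T_a\omega(x)=\chi_B(x)\sum_P\epsilon_Pe^{i\varphi(x,\xi_P)}Y_P,\qquad
Y_P=\sum_{Q\in P\cap\mathcal I(x_B)}\zeta_{B,Q}Z_Q(x).
\]
Let $n_P=\#(P\cap\mathcal I(x_B))$, $n_*=(L/R)^n(w/\sigma)^\kappa$ and $G=(\lambda/L)^n\sigma^\kappa$. We know that $n_P\lesssim n_*$, that $\sum n_P\sim Gn_*$, and that $O(G)$ of the $n_P$ are non-zero. Hence $\sum n_P^2\sim Gn_*^2$. From $A^2=R^{n+d}\tau^{-\kappa}$ we compute
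\[
n_*b=\nn AR^{-d},\qquad Gn_*^2b^2=\lambda^nR^{-d}\nn=\lambda^{2\mu(1)} .
\]
As $\E|Y_P|\gtrsim n_Pb$, for $x\in\frac12B$ we obtain
\[
\E|T_a\omega(x)|\gtrsim\Big(\sum_P(\E|Y_P|)^2\Big)^{1/2}\gtrsim\lambda^{\mu(1)} .
\]
The balls $\frac12B$ have total measure $\sim1$, so the lower bound follows.

For the upper bound, $|Y_P|\le N^{-1}\sum_ik_P(y_i)$, where $k_P=\sum_{Q\in P\cap\mathcal I(x_B)}|K_Q(x,\cdot)|$. Lemma \ref{lem:packet} gives $\E k_P(y_i)\lesssim n_Pb$. By \eqref{eq:sums} and $N\geq R^d$, we have $k_P\lesssim\nn A\le Nn_*b$. Therefore
\[
\E|T_a\omega(x)|^2\lesssim\sum_P\Big(\frac1N\E k_P(y_1)^2+(\E k_P(y_1))^2\Big)\lesssim\sum_Pn_*n_Pb^2\lesssim\lambda^{2\mu(1)} .
\]
The same argument applies to $\lambda^{-1}\nabla T_a\omega$, with $|Z_Q|+R^{-1}|\nabla Z_Q|$ in place of $|Z_Q|$.
\end{proof}

\subsection{Focusing}

\begin{Prop}\label{prop:focus}
There are an amplitude $a$, supported in $2U\times\lambda V$ and lying in a fixed bounded subset of $S^0_{\rho,\delta}(\Gamma)$, and a function $f$ with $|f|\le1_{B(0,C_0)}$, such that $|T_af|\gtrsim\lambda^{\mu(\infty)}$ on a set of measure $\sim R^{-\kappa}(L/\lambda)^n$.
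\end{Prop}

\begin{proof}
Select each $B\in\mathcal B$ independently with probability $R^{-\kappa}$, and call the resulting family $\mathcal B'$. Put $Y(y)=\sum_{B\in\mathcal B'}\sum_Q|K_Q(x_B,y)|^2$. Lemma \ref{lem:L2} $(i)$ gives $\sum_{B\in\mathcal B}|K_Q(x_B,y)|^2\lesssim R^{2n}$, so $\E Y\lesssim\lambda^nR^d$. With \eqref{eq:sums} we get $\E Y^2\lesssim(\lambda^nR^d)^2$. On the other hand $\E\int_{|y|\le C_0}Y\gtrsim\lambda^nR^d$ by Lemma \ref{lem:packet}. By H\"older's inequality and Khintchine's inequality in two indices, the random variable
\[
\int_{|y|\le C_0}\Big|\sum_{B\in\mathcal B'}\sum_Q\epsilon_B\epsilon_QK_Q(x_B,y)\Big|\dd y
\]
has mean $\gtrsim(\lambda^nR^d)^{1/2}=R^d\lambda^{\mu(\infty)}$ and second moment $O(\lambda^nR^d)$. We can thus fix an outcome for which it is $\gtrsim R^d\lambda^{\mu(\infty)}$ and $\#\mathcal B'\lesssim R^d$.

Let $a_0=\chi_U(x)\sum_Q\epsilon_Q\chi_Q(\xi)$. By duality there is $f$ as in the statement with $\sum_{B\in\mathcal B'}|T_{a_0}f(x_B)|\gtrsim R^d\lambda^{\mu(\infty)}$. By \eqref{eq:sup}, $|T_{a_0}f(x_B)|\gtrsim\lambda^{\mu(\infty)}$ for $\sim R^d$ balls $B$.

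If $\delta\le\rho$, take $a=a_0$. Otherwise pack each $B$ with $\sim(L/R)^n$ disjoint balls $B'$ of radius $\eps_1/L$, and take
\[
a(x,\xi)=a_0(x,\xi)\sum_{B}\sum_{B'\subset B}\chi_{B'}(x)\,e^{i\varphi(x_B,\xi)-i\varphi(x_{B'},\xi)} .
\]
This is bounded in $S^0_{\rho,\delta}$ because $|x_B-x_{B'}|\le1/R$, and $T_af(x_{B'})=T_{a_0}f(x_B)$. In both cases $|T_af|\gtrsim\lambda^{\mu(\infty)}$ at $\sim R^d(L/R)^n$ points whose mutual distances are $\gtrsim1/\lambda$. By \eqref{eq:sup} applied to $\lambda^{-1}\nabla T_a$, the lower bound persists on balls of radius $\sim1/\lambda$ around them.
\end{proof}

We collect the two constructions in the form in which they will be used.

\begin{Lem}\label{lem:test}
For $0<p\le\infty$ and large $j$ there are amplitudes $a_j$, supported in $2U\times2^jV$ and bounded in $S^0_{\rho,\delta}(\Gamma)$, Schwartz functions $f_j$ with spectra in $2^j(2V)$, and sets $E_j\subset2U$, such that $\|f_j\|_p\lesssim1$ and $g_j=2^{-j\mu(p)}T_{a_j}f_j$ satisfies
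\begin{equation}\label{eq:test}
|g_j|\gtrsim|E_j|^{-\frac1p}\ \text{ on }E_j,\qquad
\|g_j\|_2+2^{-j}\|\nabla g_j\|_2\lesssim|E_j|^{\frac12-\frac1p}.
\end{equation}
Moreover, they can be chosen of either of the following kinds.
\begin{enumerate}
\item[(I)] If $p\le2$: $|E_j|\sim1$, and $f_j\to0$ in measure.
\item[(II)] If $p\ge2$: $|E_j|\sim R^{-\kappa}(L/\lambda)^n$, and $|f_j(y)|\lesssim\langle y\rangle^{-n}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (II), take $f_j=\chi_V(D/\lambda)f$ in Proposition \ref{prop:focus}, and use \eqref{eq:vertices} and Lemma \ref{lem:L2} $(iii)$.

For (I), use Proposition \ref{prop:slab} with $N=\lceil R^d(w/\tau)^\kappa\rceil$, where $w=\tau$ if $p\le1$ and $w=\sigma$ if $1<p\le2$. Put $\theta=N\lambda^{-n}$, so that $\theta\lesssim\lambda^{-\kappa/2}$ and, by \eqref{eq:mu}, $\lambda^{\mu(p)}\sim\lambda^{\mu(1)}\theta^{1-1/p}$. The function $h=\chi_V(D/\lambda)\omega$ satisfies $\|h\|_t\lesssim\theta^{1/t-1}$ for $t\le1$, and $\E\|h\|_2^2\lesssim\theta^{-1}$. By the inequalities of Paley--Zygmund and Markov there is an outcome with
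\[
\|g\|_1\gtrsim1,\qquad\|g\|_2+\lambda^{-1}\|\nabla g\|_2+\theta^{1/2}\|h\|_2\lesssim1 .
\]
Then $|g|\gtrsim1$ on a set of measure $\sim1$, and $\|h\|_t\lesssim\theta^{1/t-1}$ for all $t\le2$. Take $f_j=\theta^{1-1/p}h$, which tends to zero in $L^t$ for $t<p$.
\end{proof}

\section{Boundedness of Fourier integral operators}\label{sec:main}

\subsection{Triebel-Lizorkin and Besov-Lipschitz spaces}

\begin{Th}\label{thm:TL}
Let $\varphi$ have rank $\kappa\geq1$ on $\Gamma$. Let $\rho,\delta\in[0,1]$, $0<p<\infty$, $0<q,r\le\infty$ and $s\in\Rl$. If $\delta=1$, assume $s>n(1/\min\{1,p,r\}-1)$. Then $T_a^\varphi:F^s_{p,q}\to F^s_{p,r}$ is bounded for every $a\in S^m_{\rho,\delta}(\Gamma)$ if and only if either $m<-\mu(p)$, or $m=-\mu(p)$ and one of the following holds:
\begin{enumerate}
\item[$(i)$] $p<2$ and $r\geq p$;
\item[$(ii)$] $p=2$, $(\rho,\delta)\neq(0,1)$ and $q\le2\le r$;
\item[$(iii)$] $p>2$, $(\rho,\delta)\neq(0,1)$ and $q\le p$;
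\item[$(iv)$] $p\geq2$, $(\rho,\delta)=(0,1)$ and $r\geq\max\{2,q\}$.
\end{enumerate}
\end{Th}

\begin{Th}\label{thm:B}
Let $\varphi$ have rank $\kappa\geq1$ on $\Gamma$. Let $\rho,\delta\in[0,1]$, $0<p,q,r\le\infty$ and $s\in\Rl$. If $\delta=1$, assume $s>n(1/p-1)_+$. Then $T_a^\varphi:B^s_{p,q}\to B^s_{p,r}$ is bounded for every $a\in S^m_{\rho,\delta}(\Gamma)$ if and only if either $m<-\mu(p)$, or $m=-\mu(p)$ and $q\le r$.
\end{Th}

\begin{proof}[Proof of Theorems \ref{thm:TL} and \ref{thm:B}]
Steps 1--3 prove sufficiency, and Steps 4--6 necessity.

\step{Step 1 -- Reductions and the Besov-Lipschitz estimate}
Let $\delta<1$. If $b$ has order $m$, then $(1-\Delta)T_b$ has amplitude $\langle\nabla_x\varphi\rangle^2b$ modulo $S^{m+1+\delta}_{\rho,\delta}(\Gamma)$. Finitely many iterations give $T_a=(1-\Delta)T_{a'}+T_{a''}$ with $a',a''\in S^{m-2}_{\rho,\delta}(\Gamma)$. By the lifting property, the estimates for $s+2$ imply those for $s$. So in all cases we may assume that $s$ is large enough for (F3) to apply to the target space.

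Put $f_j=2^{js}\Psi_j(D)f$ and decompose $a=\sum_ja\psi_j$. For $m=-\mu(p)$, (F3) reduces matters to estimating
\[
u_j=2^{-j\mu(p)}\A_jT_{a_j}f_j,\qquad a_j\in\Sj,
\]
in $L^p(\ell^r)$ or in $\ell^r(L^p)$. Proposition \ref{prop:gain} gives $\|u_j\|_p\lesssim\|h_j\|_p$, where $h_j(x)=\sup_{I_j(x)}|f_j|$. With (F1), this proves the Besov-Lipschitz estimate and hence $(ii)$. If $m=-\mu(p)-\eps$, it follows by lifting that $T_a:B^s_{p,\infty}\to B^{s+\eps}_{p,\infty}$, which covers all the subcritical cases.

\step{Step 2 -- The case $(i)$}
It suffices to take $q=\infty$ and $r=p$. Apply Lemma \ref{lem:stop} to these $h_j$, with $k_j=j$ and $t=p$. By \eqref{eq:gain1} with $k=j-l$, and (F1),
\[
\sum_{j\ge l}2^{-j\mu(p)p}\|\A_jT_{a_j}(f_j1_{E_{j,l}})\|_p^p\lesssim2^{-\eta lp}\|\sup_jh_j\|_p^p\lesssim2^{-\eta lp}\|f\|^p_{F^s_{p,\infty}} .
\]
Summing in $l$ gives $\|u_j\|_{L^p(\ell^p)}\lesssim\|f\|_{F^s_{p,\infty}}$.

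\step{Step 3 -- The cases $(iii)$ and $(iv)$}
For $(iii)$ put $G_j=2^{-j\mu(p)}G_{a_j}f_j\geq u_j$. We claim that for every $r>0$
\begin{equation}\label{eq:vv}
\|G_j\|_{L^p(\ell^r)}\lesssim\|f_j\|_{L^p(\ell^p)} .
\end{equation}
We may assume $r\le1$. Let $t$ be the exponent conjugate to $p/r$, and let $h\geq0$ with $\|h\|_t=1$. Now let $h_j(x)$ denote the mean of $h$ over $I_{k_j}(x)$. Since $(\rho,\delta)\neq(0,1)$, Lemma \ref{lem:stop} applies, and $\|\sup_jh_j\|_t\lesssim1$ by the maximal theorem. H\"older's inequality and \eqref{eq:gain2} give
\begin{align*}
\sum_j\int G_j^rh&=\sum_l\sum_j\int G_j^r\,h_j1_{E_{j,l}}
\le\sum_l\sum_j\sum_{I\in\DD_{k_j-l}}\sup_I(h_j1_{E_{j,l}})\int_I(\A_{k_j-l}G_j)^r\\
&\lesssim\sum_l\Big(\sum_j\|\A_{k_j-l}G_j\|_p^p\Big)^{r/p}
\lesssim\sum_l2^{-\eta lr}\|f_j\|_{L^p(\ell^p)}^r .
\end{align*}
This proves \eqref{eq:vv}.

In case $(iv)$ we have $\mu(p)=n/2$. Put $z(x)=\nabla_\xi\varphi(x,e_1)$, so that $\varphi-z(x)\cdot\xi$ has bounded $\xi$-derivatives for $|\xi|\geq1$. The Cauchy--Schwarz inequality and Plancherel's theorem give
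\[
u_j(x)^2\lesssim\int\langle y-z(x)\rangle^{-2n}|f_j(y)|^2\dd y .
\]
For $r\geq2$, Minkowski's inequality gives the same bound with $\|u_j(x)\|_{\ell^r}$ and $\|f_j(y)\|_{\ell^r}$. Young's inequality in $L^{p/2}$ then yields $\|u_j\|_{L^p(\ell^r)}\lesssim\|f_j\|_{L^p(\ell^r)}$.

\step{Step 4 -- Superposition of the examples}
From now on $a_j,f_j,g_j,E_j$ are as in Lemma \ref{lem:test}. We first arrange that, for some $\Theta\in C_c^\infty(\Rn\setminus\{0\})$ and $\Theta_j=\Theta(2^{-j}D)$,
\begin{equation}\label{eq:Theta}
|\Theta_jg_j|\gtrsim|E_j|^{-1/p}\quad\text{on }E_j .
\end{equation}
If $\delta<1$, integration by parts in $x$ shows that $\widehat{g_j}(\eta)=O((2^j+|\eta|)^{-M})$ outside an annulus $|\eta|\sim2^j$, and \eqref{eq:Theta} follows. If $\delta=1$, multiply $a_j$ by $e^{i2^{j+1}Cx_1}$, which is allowed in $S^0_{\rho,1}$, and take $0\le\Theta\le1$ with $\Theta=1$ on $B(2Ce_1,C)$. By \eqref{eq:test}, $\|g_j-\Theta_jg_j\|_2\lesssim C^{-1}|E_j|^{1/2-1/p}$. For large $C$, \eqref{eq:Theta} holds after half of $E_j$ is discarded.

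Set $a=\sum_j2^{jm}a_j\in S^m_{\rho,\delta}(\Gamma)$. The sets $2^j(2V)$ are disjoint, so $T_af_j=2^{j(m+\mu(p))}g_j$. By \eqref{eq:Theta}, (F1) and (F2), boundedness forces $m\le-\mu(p)$.

Let $m=-\mu(p)$. Let $\mathcal J$ consist of $J$ integers, each sufficiently large in terms of the preceding ones, and put $f=\sum_{j\in\mathcal J}2^{-js}f_j$. For fixed $i$ we have $2^{js}\|\Theta_jg_i\|_\infty\to0$ as $j\to\infty$, because $g_i\in C_c^\infty$. For fixed $j$ we have $2^{-is}\|\Theta_jg_i\|_\infty\to0$ as $i\to\infty$. If $\delta<1$ this follows from the decay of $\widehat{g_i}$, and if $\delta=1$ from $\|g_i\|_2\lesssim1$ and $s>0$. Hence $|2^{js}\Theta_jT_af|\gtrsim|E_j|^{-1/p}$ on $E_j$ for $j\in\mathcal J$. By (F1) and (F2), boundedness from $F^s_{p,q}$ to $F^s_{p,r}$ implies
\begin{equation}\label{eq:nec}
\big\|\,|E_j|^{-1/p}1_{E_j}\big\|_{L^p(\ell^r(\mathcal J))}\lesssim\|f_j\|_{L^p(\ell^q(\mathcal J))} .
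\end{equation}
In the Besov-Lipschitz case we get $J^{1/r}\lesssim J^{1/q}$ in the same way. This completes the proof of Theorem \ref{thm:B}.

\step{Step 5 -- The conditions on $q$ and $r$}
Let $p\le2$ and use the examples (I). The sets $E_j$ have measure $\sim1$ and lie in $2U$, so $\sum_{\mathcal J}1_{E_j}\gtrsim J$ on a set of measure $\sim1$. The left side of \eqref{eq:nec} is thus $\gtrsim J^{1/r}$. To bound the right side we may assume $q<\infty$. For $0\le F\in L^p$, dominated convergence on $\{|f_j|\le F\}$ gives
\[
\limsup_{j\to\infty}\int(F^q+|f_j|^q)^{p/q}\le\int F^p+C .
\]
Choosing $\mathcal J$ inductively, we make the right side of \eqref{eq:nec} $O(J^{1/p})$. Hence $r\geq p$.

Let $p\geq2$ and use the examples (II). The right side of \eqref{eq:nec} is $O(J^{1/q})$. If $(\rho,\delta)\neq(0,1)$ then $|E_j|\to0$, and we can arrange that half of each $E_j$ misses all the later ones. The left side is then $\gtrsim J^{1/p}$, so $q\le p$. If $(\rho,\delta)=(0,1)$ then $|E_j|\sim1$, and we get $q\le r$.

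\step{Step 6 -- The condition $r\geq2$ in $(iv)$}
Put $t=J^{-1/n}$ and choose $t$-separated points $y_j$, $j\in\mathcal J$, in a fixed ball. For $j$ so large that $2^jt\geq1$, replace the examples by
\begin{align*}
\widehat{f_j}(\xi)&=2^{-jn/2}\chi_V(2^{-j}\xi)\,e^{-iy_j\cdot\xi-it2^{-j}|\xi|^2},\\
a_j(x,\xi)&=2^{jn/2}\chi_U(x)\,e^{i2^jx_1-i\varphi(x,\xi)}\,\overline{\widehat{f_j}(\xi)} .
\end{align*}
The $a_j$ are bounded in $S^0_{0,1}(\Gamma)$, and $g_j$ is a fixed positive multiple of $\chi_U(x)e^{i2^jx_1}$. Using disjoint sets $\mathcal J$ for different $J$, we obtain one amplitude $a$, and \eqref{eq:nec} follows as before with $E_j=U$. By stationary phase, $|f_j(y)|\lesssim t^{-n/2}(1+|y-y_j|/t)^{-M}$. So \eqref{eq:nec} gives $J^{1/r}\lesssim J^{1/2}$.
\end{proof}

\subsection{Lebesgue spaces and forbidden amplitudes}

\begin{Th}\label{thm:Lp}
Let $\varphi$ have rank $\kappa\geq1$ on $\Gamma$, and let $\rho,\delta\in[0,1]$ and $1<p<\infty$. Then $T_a^\varphi$ is bounded on $L^p$ for every $a\in S^m_{\rho,\delta}(\Gamma)$ if and only if one of the following holds:
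\begin{enumerate}
\item[$(i)$] $m<-\mu(p)$;
\item[$(ii)$] $m=-\mu(p)$ and $\delta<1$;
\item[$(iii)$] $m=-\mu(p)$, $\delta=1$, $\rho>0$ and $p>2$.
\end{enumerate}
\end{Th}

\begin{proof}
Since $L^p=F^0_{p,2}$, only $\delta=1$ remains. For $m<-\mu(p)$, sum the dyadic $L^p$ bounds contained in Proposition \ref{prop:gain}. For $m>-\mu(p)$, test $a=\sum2^{jm}a_j$ on a single $f_j$ from Lemma \ref{lem:test}. In case $(iii)$ we have $|T_{a_j}f_j|\le G_{a_j}f_j$, so \eqref{eq:vv} with $r=1$ gives $\|T_af\|_p\lesssim\|f\|_{F^0_{p,p}}\lesssim\|f\|_p$.

Finally let $m=-\mu(p)$, with $p\le2$ or $\rho=0$. Use the examples (I) if $p\le2$, and (II) otherwise. In both cases $|E_j|\sim1$. Put
\[
b_j=\psi_0(D/(C2^j))\big[1_{2U}\sgn\overline{g_j}\big].
\]
For large $C$, \eqref{eq:test} gives $\operatorname{Re}\int b_jg_j\geq\|g_j\|_1-O(1/C)\gtrsim1$. The amplitude $a=\sum_j2^{jm}b_j(x)a_j(x,\xi)$ lies in $S^m_{\rho,1}(\Gamma)$. For $f=\sum_{\mathcal J}f_j$, the function $T_af$ is supported in $2U$ and $\operatorname{Re}\int T_af\gtrsim J$. On the other hand $\|f\|_p\lesssim J^{1/\min\{p,2\}}$, by Step 5 above and the Littlewood-Paley inequality. So $T_a$ is unbounded.
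\end{proof}

\subsection{Weak type \texorpdfstring{$(1,1)$}{(1,1)}}
The positive half of the last theorem uses the $L^2$ method of Fefferman \cite{F70} (see also Christ \cite{Ch}), with stopping cubes defined by a $d$-dimensional density. It does not use Tao's factorization, and it does not cover $\rho=1$, for which we refer to \cite{Tao}.

\begin{Th}\label{thm:weak}
Let $\varphi$ have rank $\kappa\geq1$ on $\Gamma$, and let $0\le\rho<1$ and $0\le\delta\le1$. Then $T_a^\varphi$ is of weak type $(1,1)$ for every $a\in S^m_{\rho,\delta}(\Gamma)$ if and only if either $m<-\mu(1)$, or
\[
m=-\mu(1),\qquad\rho>0\qquad\text{and}\qquad\delta\le\max\{\rho,1-\rho\}.
\]
\end{Th}

\begin{proof}
For $m<-\mu(1)$ the operators are bounded on $L^1$, by Proposition \ref{prop:key} applied to frequency-localized point masses. For $m>-\mu(1)$ the examples (I) of Lemma \ref{lem:test} contradict the weak type inequality. Let $m=-\mu(1)$.

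\step{Step 1 -- Sufficiency}
Assume $\rho>0$ and $\gamma=0$. Then $\delta<1$ and $\mu(1)-\mu(2)=(n-\rho d)/2$. Theorem \ref{thm:B} with $p=q=r=2$ gives
\begin{equation}\label{eq:Hs}
\Big\|T_a\sum_j\psi_j(D)h_j\Big\|_2^2\lesssim\sum_j2^{-j(n-\rho d)}\|\psi_j(D)h_j\|_2^2
\lesssim\sum_j2^{j\rho d}\sum_{I'\in\DD_j}\Big(\int_{I'}|h_j|\Big)^2 .
\end{equation}
Take $\ell_0\le1$ in Lemma \ref{lem:exc} to be a power of two. Each $T_a\psi_j(D)$ is bounded on $L^1$, so we need only consider those $j$ with $2^{-j\rho}\le\ell_0$.

Given $f$ and $\alpha>0$, let $\mathcal F$ be the family of dyadic cubes $I$ that are maximal subject to the conditions that the side $t_I$ is at most $\ell_0$ and $\int_I|f|>\alpha t_I^d$. The set $E=\bigcup_{I\in\mathcal F}I^*$ has measure $O(\|f\|_1/\alpha)$. Write
\[
f=h_j+\sum_{I\in\mathcal F:\ t_I\geq2^{-j\rho}}f1_I .
\]
By Lemma \ref{lem:exc} and $\rho>0$,
\[
\sum_{I\in\mathcal F}\ \sum_{j:\,2^{j\rho}t_I\geq1}\|T_a\psi_j(D)(f1_I)\|_{L^1(\Rn\setminus E)}\lesssim\|f\|_1 .
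\]
By Chebyshev's inequality, it remains to bound the right side of \eqref{eq:Hs} by $C\alpha\|f\|_1$.

If $I'\in\DD_j$ lies in no cube of $\mathcal F$, then $\int_{I'}|f|\le\alpha2^{-jd}$. Since $\rho<1$, such cubes contribute at most
\[
\alpha\|f\|_1\sum_j2^{-j(1-\rho)d}\lesssim\alpha\|f\|_1 .
\]
If $I'\subset I\in\mathcal F$, then $h_j$ vanishes on $I'$ unless $t_I<2^{-j\rho}$. In that case $t_I<\ell_0$, and maximality gives $\int_{I'}|f|\le\alpha(2t_I)^d$. Since $\rho>0$, such cubes contribute at most
\[
\sum_{I\in\mathcal F}\ \sum_{j:\,2^{j\rho}t_I<1}\alpha\,(2^{j\rho+1}t_I)^d\int_I|f|\lesssim\alpha\|f\|_1 .
\]

\step{Step 2 -- Necessity}
Assume $\gamma>0$ or $\rho=0$. We claim that there is $\beta\in(0,\frac12]$ such that, for each large $k$, one pair $(w,N)$ satisfies \eqref{eq:range} for all $j$ in $\mathcal J_k=\mathbb Z\cap[k,(1+\beta)k]$. If $\rho=0$, take $w=N=1$ and $\beta=\frac12$. If $\gamma>0$, indicate the dependence on $j$ by a subscript and take
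\[
\beta=\frac\gamma{2n},\qquad w=(\tau_k\sigma_k)^{1/2},\qquad N=\lceil2^{(1+\beta)k\rho d}\rceil .
\]
For $j\in\mathcal J_k$ we then have $w/\tau_j\geq2^{k\gamma/2}$, $\sigma_j/w\geq2^{k(\gamma/2-\beta)}$ and $1\le NR_j^{-d}\le2^{1+k\gamma/2}$. This proves the claim.

Apply Proposition \ref{prop:slab} for all $j\in\mathcal J_k$ with the same measure $\omega$, and call the results $a_j$ and $g_j$. With new independent signs $\epsilon'_j$, put $g=\sum_{j\in\mathcal J_k}\epsilon_j'g_j$. Then $\E\|g\|_2^2\lesssim k$, while
\[
\E\|g\|_1\gtrsim\E\int\Big(\sum_j|g_j|^2\Big)^{1/2}\geq(\#\mathcal J_k)^{-1/2}\sum_j\E\|g_j\|_1\gtrsim\sqrt k .
\]
As $g$ is supported in $2U$, there is an outcome for which $|g|\gtrsim\sqrt k$ on a set of measure $\sim1$. Fix one for each large $k$ that is a power of $8$, and set
\[
a=\sum_k\sum_{j\in\mathcal J_k}\epsilon_j'\,2^{-j\mu(1)}a_j\in S^{-\mu(1)}_{\rho,\delta}(\Gamma).
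\]
If $\omega$ is the measure chosen for $k$, then $f=(\psi_0(2^{-2k}D)-\psi_0(2^{-k/2}D))\omega$ satisfies $\|f\|_1\lesssim1$ and $T_af=g$. So $T_a$ is not of weak type $(1,1)$.
\end{proof}

\begin{Rem}
Multiplication by $e^{it(\langle\xi\rangle-|\xi|)}$ maps $S^m_{\rho,\delta}(\Gamma)$ onto itself. Hence Theorems \ref{thm:TL}--\ref{thm:weak} also hold, with $\kappa=n-1$, for the Klein-Gordon phase $x\cdot\xi+t\langle\xi\rangle$, $t\neq0$.
\end{Rem}

\end{document}
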